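\documentclass[preprint,amsmath,amssymb]{revtex4}
\begin{document}
\title{Non-abelian completions of the $2\leftrightarrow3$ reflection in
$SU(2)_L\times U(1)_Y$ models: two groups and one neutrino sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reflection between two lepton generations cannot be an exact symmetry of
a realistic model with one Higgs doublet. We determine its non-abelian
completions with more doublets, for Majorana masses from dimension-five
operators and with no restriction on the order of the group. With two
doublets, $S_3$ is the only possible non-abelian group. The further
results hold for normal ordering, to leading order in the charged lepton
mass ratios. With three doublets and all fields in irreducible triplets,
only $\Delta(27)$ and $\Delta(54)$ are viable, and only $\Delta(54)$
contains a reflection. The $S_3$ and $\Delta(54)$ models both fit the
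data and obey the same parameter-free sum rule, which forbids a massless
neutrino. With CP and a reflection-symmetric vacuum, eight real parameters
describe all twelve lepton observables. The two solutions with
$\delta=180^\circ$ give $(m_1,\langle m_{ee}\rangle)=(5.7,\,0.3)$ meV and
$(6.2,\,2.2)$ meV.
\end{abstract}
\maketitle

\section{Introduction}

With the JUNO measurement \cite{juno}, four of the six neutrino oscillation
parameters are known at the percent level. For normal ordering, the global
analysis of Ref.~\cite{nufit} (variant ATM-IC23) gives the following
best-fit values and $3\sigma$ ranges:
\begin{equation}
\begin{aligned}
s_{12}^2&=0.3039\ \ (0.2875-0.3212), &
\Delta m^2_{21}&=74.51\ \ (72.41-76.62)\ {\rm meV}^2,\\
s_{13}^2&=0.02240\ \ (0.02069-0.02400), &
\Delta m^2_{31}&=2514\ \ (2469-2563)\ {\rm meV}^2,\\
s_{23}^2&=0.480\ \ (0.441-0.581). &&
\end{aligned}\tag{1.1}
\end{equation}
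Here $s_{ij}=\sin\theta_{ij}$, and we also write $c_{ij}=\cos\theta_{ij}$.
The Dirac phase is $\delta=(207^{+24}_{-38})^\circ$ at $1\sigma$. Normal
ordering is preferred by $\Delta\chi^2=5.0$, and by $14.2$ when all
atmospheric data are included. Standard cosmology, combined with the
oscillation constraints, gives $m_1<23$ meV at $95\%$ c.l.\ \cite{desi}.
By ``the data'' we shall mean normal ordering, the ranges (1.1) and
$m_1\le23$ meV.

An economical approach to lepton mixing was proposed by Ghosal
\cite{ghosal}. It uses the Standard Model fields, dimension-five operators
and a reflection that exchanges the second and third generations. Its
predictions, $|U_{e3}|^2\simeq10^{-5}$ and $m_3=0$, no longer describe the
data. There is also an obstacle of principle. With one Higgs doublet, no
nontrivial unitary flavour symmetry is compatible with full mixing
\cite{nogo}. The relative phase matrix that produces atmospheric mixing in
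Ref.~\cite{ghosal} in fact breaks the reflection.

More Higgs doublets remove this obstacle, as in the models of
Refs.~\cite{reflection,kubo,alves}. It is then natural to ask which
symmetries are possible at all. Abelian groups have been studied
systematically \cite{abelian,rocha}, and the results for non-abelian
groups are partial. Cogollo and Silva \cite{cogollo} listed the
implementations of $S_3$ for quarks with two doublets, and noted that no
general classification was available. For leptons, Chaber {\it et al.}\
\cite{chaber} scanned groups of order up to 1025 with two doublets and
irreducible representations. Vergeest {\it et al.}\ \cite{vergeest}
scanned orders below 1035 with three doublets, irreducible triplets and
one invariant per mass term. Neither scan found a realistic model. A later
scan up to order 600, which admits several invariants, arrives only at a
partial $A_4$ symmetry \cite{partial}.

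Here we treat all groups at once, finite or continuous, for Majorana
neutrinos. The tool is the determinant of the charged lepton mass matrix.
It is a cubic form in the Higgs fields, and every symmetry must preserve
its zeros. That this determinant cannot vanish was already used for
abelian groups in Ref.~\cite{abelian}. With two doublets in any
representation, or three doublets and irreducible triplets, we find that
exactly two non-abelian models with a reflection are viable. Their groups
are $S_3$ and $\Delta(54)$. Both lie outside the scans of
Refs.~\cite{chaber,vergeest}, and we solve both in closed form.

The models are derived and diagonalized in Section II. Their common sum
rule, a lower bound on $m_1$ and an explicit fit follow in Section III.
Section IV summarizes the results and their limits.

\section{Proposed Models}

We take the Standard Model leptons and $N$ Higgs doublets, whose neutral
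components form a vector $\phi$. The Yukawa and dimension-five
interactions give
\begin{equation}
-{\cal L}=\overline{e_L}\,M_E(\phi)\,e_R
+\tfrac12\,\nu_L^TC\,M_\nu(\phi)\,\nu_L+{\rm h.c.},\tag{2.1}
\end{equation}
with $M_E$ linear and $M_\nu$ quadratic in $\phi$. A unitary symmetry acts
as $l_L\to Al_L$, $e_R\to Be_R$, $\phi\to S\phi$, where for all $\phi$
\begin{equation}
A^\dagger M_E(S\phi)B=M_E(\phi),\qquad
A^TM_\nu(S\phi)A=M_\nu(\phi).\tag{2.2}
\end{equation}
For a generalized CP symmetry, $S\phi$ is replaced by $S\phi^*$ and the
right-hand sides are conjugated.

As in Refs.~\cite{chaber,vergeest}, the direction of the vacuum is left
free. Soft scalar mass terms can select any direction, by making the
doublets orthogonal to it heavy. The light particles are then those of the
Standard Model. The quarks may couple to a separate doublet, which a $Z_3$
charge keeps out of (2.1) and which is not counted in $N$.

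For the moment we assume only that the charged lepton masses are nonzero
and distinct, that the neutrino masses are distinct, and that the mixing
matrix $U$ has no zero entry. Hypercharge and lepton parity give the
trivial symmetries
\begin{equation}
(A,B,S)=(\pm\lambda^{-1},\ \pm\lambda^{-2},\ \lambda),\qquad|\lambda|=1,
\tag{2.3}
\end{equation}
and there are no others with $S\propto1$. To see this, use (2.3) to set
$S=1$. In the vacuum $A$ then commutes with $M_EM_E^\dagger$ and with
$M_\nu^\dagger M_\nu$. It is diagonal in both mass bases, so it is a
multiple of the identity because $U$ has no zeros. Eq.~(2.2) now gives
$A=B=\pm1$. For $N=1$ this is the known no-go theorem \cite{nogo}.

Let $\Gamma$ be a group of unitary symmetries, taken modulo (2.3). We have
just shown that it acts faithfully on the directions of $\phi$. Moreover,
two symmetries commute if their matrices $S$ do, since their commutator
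has $A=B=\pm1$ and unit determinant. Finally, the cubic form
\begin{equation}
D(\phi)=\det M_E(\phi)\tag{2.4}
\end{equation}
is not identically zero. By (2.2), every symmetry, unitary or not,
preserves its zeros and their multiplicities.

\medskip\noindent{\it Two doublets.}
For $N=2$ the directions of $\phi$ form a sphere. Unitary symmetries act
on it as proper rotations and CP symmetries as improper ones
\cite{sphere}. The zeros of $D$, counted with multiplicity, are three unit
vectors, and their sum is invariant. If the sum is nonzero, all symmetries
fix one axis. If it vanishes, the three vectors form an equilateral
triangle on a great circle, whose symmetry group is $S_3\times Z_2$. This
proves our first result.

{\it With two doublets, every group of flavour and CP symmetries is,
modulo (2.3), a subgroup of $O(2)$ or of $S_3\times Z_2$. Its unitary part
is either abelian or equal to $S_3$.}

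We next find the couplings for $\Gamma=S_3$. Call the Higgs fields
$\phi_2,\phi_3$ and put $\omega=e^{2\pi i/3}$. Choose a generator $T$ with
$S={\rm diag}(\omega,\omega^2)$ and a generator $P$ whose $S$ exchanges
$\phi_2$ and $\phi_3$. The sign in (2.3) can be chosen so that $T^3=1$.
Cubing $PTP^{-1}=\pm T^{-1}$ then selects the upper sign. There remain the
two cases $P^2=\pm1$. In the second, which we call twisted, the lepton
matrices of $P$ are $i$ times those of an ordinary $S_3$ representation.

Both $l_L$ and $e_R$ must contain an $S_3$ doublet, since otherwise $M_E$
has a zero column or row. Multiplying $P$ by an element (2.3) with
$\lambda=\pm1$ makes both singlets even. Thus $P$ is the exchange
$2\leftrightarrow3$, extended to the Higgs fields. The generator $T$ has
$A={\rm diag}(1,\omega,\omega^2)$ and $B=A^*$. The general invariant
matrices are
\begin{equation}
M_E=\begin{pmatrix}0&a\phi_2&a\phi_3\\ b\phi_2&c\phi_3&0\\
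b\phi_3&0&c\phi_2\end{pmatrix},\qquad
M_\nu=\begin{pmatrix}p\phi_2\phi_3&q\phi_2^2&q\phi_3^2\\
q\phi_2^2&r\phi_3^2&r'\phi_2\phi_3\\
q\phi_3^2&r'\phi_2\phi_3&r\phi_2^2\end{pmatrix}.\tag{2.5}
\end{equation}
This form of $M_E$ appears for quarks in Ref.~\cite{cogollo}. In the
twisted model $p=r'=0$, and the entries $13$, $31$ and $33$ of $M_\nu$
change sign.

\medskip\noindent{\it The hierarchical limit.}
From now on we work to leading order in the charged lepton mass ratios, in
the following sense. A symmetry is called {\it viable} if there is a
sequence of invariant couplings and vacua along which $m_e/m_\mu\to0$ and
$m_\mu/m_\tau\to0$, while the neutrino masses and mixing converge to a
point allowed by the data. Passing to a subsequence, we may assume that all
bounded quantities converge. We write $M$ for the limit of $M_\nu$.

In any orthonormal basis, the phases can be chosen so that
$M=m_3uu^T+M'$. Here $u$ is a unit vector with nonnegative components,
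$M'u=0$ and $\|M'\|=m_2$. Hence
\begin{equation}
|M_{\alpha\beta}|\ge m_3u_\alpha u_\beta
-m_2\sqrt{(1-u_\alpha^2)(1-u_\beta^2)}.\tag{2.6}
\end{equation}
The data give $m_2/m_3<0.45$, $\ u_\mu^2,u_\tau^2>0.408$ and
$u_\tau<0.74$. We need three facts.
\begin{itemize}
\item[(a)] No flavour state is parallel or orthogonal to a neutrino mass
eigenstate.
\item[(b)] $M_{\mu\mu}$, $M_{\mu\tau}$ and $M_{\tau\tau}$ are nonzero.
\item[(c)] No orthonormal basis $(\alpha,\beta)$ of the $e$--$\mu$ plane
has $M_{\beta\beta}=M_{\alpha\tau}=0$.
\end{itemize}
Fact (a) says that $U$ has no zeros, and (b) follows from (2.6).

To prove (c), suppose that such a basis exists. By (2.6),
$M_{\beta\beta}=0$ requires $u_\beta^2<0.311$. Then $0.376<u_\alpha<0.77$,
so $d_0\equiv(u_\alpha-u_\tau)^2<0.14$. Let $v$ be the difference of the
basis vectors $\alpha$ and $\tau$, and put $E=1-vv^T$. Then
${\rm tr}(ME)=M_{\beta\beta}+2M_{\alpha\tau}=0$. We have $u^TEu=1-d_0$, and
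the projection of $E$ on the plane orthogonal to $u$ has eigenvalues $1$
and $d_0-1$. Therefore $m_3(1-d_0)\le m_2(2-d_0)$. This gives
$m_2/m_3>0.46$, a contradiction.

\medskip\noindent{\it Diagonalization of the $S_3$ model.}
Absorb the size of the vacuum in the couplings. Using hypercharge and $P$,
we may write it as
\begin{equation}
(n_2,n_3)=(\cos\beta\,e^{i\psi/3},\ \sin\beta\,e^{-i\psi/3}),\qquad
0\le\beta\le\pi/4.\tag{2.7}
\end{equation}
Define
\begin{equation}
\begin{gathered}
l_0=l_1,\qquad l_\parallel=n_2^*l_2+n_3^*l_3,\qquad
l_\perp=n_2l_3-n_3l_2,\\
x=n_2n_3,\quad w=n_2^3+n_3^3,\quad z=n_2^2n_3^*-n_3^2n_2^*,\quad
z'=n_2^{*2}n_3+n_3^{*2}n_2.
\end{gathered}\tag{2.8}
\end{equation}
These obey $z'w-z^2=x$ and $|w|^2+|z|^2=|n_2|^4+|n_3|^4\ge1/2$. The
untwisted neutrino matrix, and hence its limit, has
\begin{equation}
(M_{12},M_{13})=q\,(n_2^2,n_3^2),\qquad
(M_{22},M_{33})=r\,(n_3^2,n_2^2).\tag{2.9}
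\end{equation}
In the basis $(0,\parallel,\perp)$, with $\kappa=rx+M_{23}$, it becomes
\begin{equation}
M=\begin{pmatrix}M_{11}&qw&-qz\\ qw&\kappa\sin2\beta&\kappa\cos2\beta\\
-qz&\kappa\cos2\beta&r-\kappa\sin2\beta\end{pmatrix}.\tag{2.10}
\end{equation}
For $e_R$ we take the basis vectors $(0,n_2^*,n_3^*)$, $(1,0,0)$ and
$(0,-n_3,n_2)$. Then
\begin{equation}
M_E=\begin{pmatrix}a&0&0\\ cz'&b&cz\\ cz&0&cw\end{pmatrix},\qquad
{\rm adj}\,M_E=\begin{pmatrix}bcw&0&0\\ -c^2x&acw&-acz\\ -bcz&0&ab
\end{pmatrix}.\tag{2.11}
\end{equation}

In the limit ${\rm adj}\,M_E/m_\tau^2$ vanishes, so exactly one of $a,b,c$
is of order $m_\tau$. Also, ${\rm adj}\,M_E/(m_\mu m_\tau)$ tends to a
matrix of rank one. Any nonzero row of it, contracted with
$(l_0,l_\parallel,l_\perp)$, is proportional to the electron doublet $l_e$.
There are three cases.
\begin{enumerate}
\item If $a$ dominates, then $l_\tau=l_0$. If $b/c\to0$, the second row
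gives $l_e\propto wl_\parallel-zl_\perp$. Then $M_{\mu\tau}=0$ by (2.10),
contrary to (b). Otherwise the third row gives $l_e=l_\perp$.
\item If $b$ dominates, then $l_\tau=l_\parallel$. Here $w\ne0$, since
$w=0$ forces $\beta=\pi/4$ and makes $\nu_\tau$ a mass eigenstate. If
$c/a\to0$, the third row gives $l_e=l_\perp$. Otherwise the first row gives
$l_e=l_0$.
\item If $c$ dominates, then $x=0$. Thus $\beta=z=0$ and $l_\tau=l_\perp$.
Eq.~(2.10) gives $M_{\parallel\parallel}=M_{0\tau}=0$, contrary to (c).
\end{enumerate}
The possible assignments are therefore
\begin{equation}
(0,\parallel,\perp)=(\tau,\mu,e),\quad(\mu,\tau,e),\quad(e,\tau,\mu).
\tag{2.12}
\end{equation}
They are realized by $|a|\gg|b|\gg|c|$, by $|b|\gg|a|\gg|c|$ and by
$|b|\gg|c|\gg|a|$, respectively.

The twisted model has the same $M_E$, and
$M_{00}=M_{\parallel\parallel}=0$. In the first two cases this means
$M_{\tau\tau}=0$, contrary to (b). In the third, $l_\tau=l_3$ and
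$M_{13}=M_{23}=0$, contrary to (a). The twisted model is not viable.

\medskip\noindent{\it Three doublets.}
Now let $N=3$, with $l_L$, $e_R$ and $\phi$ irreducible under $\Gamma$. Our
second result is the following.

{\it The only viable groups are $\Delta(27)$ and $\Delta(54)$, modulo their
centres. For $\Delta(54)$, which alone contains a reflection, $M$ has the
form (2.10) with $(0,\parallel,\perp)=(\tau,\mu,e)$.}

The equation $D=0$ defines a plane cubic. If it is singular, its singular
set is one point, two points, a line, or the vertices of a triangle. This
set is invariant, so irreducibility leaves only the triangle. For a smooth
cubic we use a classical result \cite{hesse}. Its group of projective
automorphisms is $(Z_3\times Z_3)\rtimes Z_k$, where $k=4$ if the
$j$-invariant is 1728, $k=6$ if it is 0, and $k=2$ otherwise. For $k=2,6$
this group permutes three independent axes, and for $k=4$ its subgroup of
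index two does. Thus $\Gamma$ has a subgroup $\Gamma'$ of index at most two
that permutes three axes, and $\Gamma'=\Gamma$ unless $j=1728$. Being of
odd dimension, the triplets stay irreducible under $\Gamma'$.

The symmetries in $\Gamma'$ that fix each axis commute. They form a normal
subgroup whose quotient lies in $S_3$. On each triplet, the three
characters of this subgroup are either equal, or distinct and permuted
transitively. They cannot be equal, because a group of at most six elements
has no irreducible projective representation of dimension three.

So $l_L$, $e_R$ and $\phi$ have orthonormal bases with distinct characters
$\ell_i$, $e_i$ and $h_i$, which we write additively. Some symmetry
$\sigma$ permutes all three bases cyclically, up to phases. The entry $ij$
of $M_E$ has character $\ell_i-e_j$, and that of $M_\nu$ has character
$-\ell_i-\ell_j$. Entries related by $\sigma$ have coefficients of equal
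modulus. We claim that viability requires
\begin{equation}
2h_1=h_2+h_3.\tag{2.13}
\end{equation}
Because of $\sigma$, this is equivalent to each of its cyclic permutations.

Suppose that (2.13) fails. Each entry of $M_E$ is a multiple of one
$\phi_i$, and the entries fall into three orbits of $\sigma$. Label the
leptons so that the orbit with the largest coefficient is
$(M_E)_{ii}\propto\phi_i$. Since the characters are distinct, the entries
$23$ and $32$ can contain only $\phi_1$. If both did, (2.13) would follow.
Up to phases of the entries and the relabelling $2\leftrightarrow3$, we
have
\begin{equation}
M_E=\begin{pmatrix}g_1\phi_1&g_2\phi_3&0\\ 0&g_1\phi_2&g_2\phi_1\\
g_2\phi_2&0&g_1\phi_3\end{pmatrix},\qquad|g_2|\le|g_1|.\tag{2.14}
\end{equation}
The minors $g_1g_2\phi_i^2$ and $g_1^2\phi_i\phi_j$ ($i\ne j$) are at most
$m_\mu m_\tau$ in modulus. Hence $g_2/g_1\to0$, and $\phi$ approaches an
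axis, say the first. Then $l_\tau=l_1$, and the off-diagonal entries of the
first row and column are $o(m_\mu)$. The lower $2\times2$ block, divided by
$m_\mu$, tends to rank one.

By (a), at least two of $M_{12}$, $M_{23}$, $M_{31}$ are nonzero in the
limit. These entries form one orbit and have distinct characters. As (2.13)
fails, no square $\phi_i^2$ shares its character with a mixed product. If
the entries are made of squares, each is a single square. Otherwise all
squares, and so all three entries, would have the same character. But then
only the entry containing $\phi_1^2$ survives.

The entries must therefore be the three mixed products, and
$|\phi_2/\phi_3|$ must have a finite nonzero limit. The rank-one condition
then forces $g_2\phi_1$ to dominate the lower block. Thus $l_\mu=l_2$ and
$\ell_2-\ell_3=h_1-h_3$. Let $\phi_i$ be the field missing from $M_{12}$,
so that $\phi_{i-1}$ is missing from $M_{31}$. Comparing characters gives
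$h_{i-1}-h_i=h_3-h_1$. For $i=2,3$ this is (2.13). Hence
$M_{12}\propto\phi_2\phi_3$, which vanishes in the limit. This means
$M_{\mu\tau}=0$, contrary to (b), and the claim is proved.

By (2.13), the diagonal part of $\Gamma'$ is generated by
$S={\rm diag}(1,\omega,\omega^2)$. After rephasing the Higgs fields,
$\sigma$ acts on them as the plain cyclic permutation. The two matrices
generate $\Delta(27)$, and $\Gamma'$ has order 9 or 18. Choose the signs in
(2.3) so that both generators have cube one. Their commutator, in a
suitable order, has $S=\omega$. By (2.3) and its unit determinant, it has
$A=\omega^{-1}$ and $B=\omega$. A triplet of $\Delta(27)$ is fixed by its
central character, so we may take $A=S^*$ and $B=S$.

If the order is 18, an involution acts nontrivially on $Z_3\times Z_3$ and
preserves the commutator. It is therefore the element $-1$ of $SL(2,3)$ and
inverts both generators. By Schur's lemma, it can be taken as the exchange
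$2\leftrightarrow3$ on all three triplets, up to overall phases. Every
$\Delta(27)$-invariant $M_\nu$ is even under this exchange. The only odd
$M_E$ is antisymmetric, and hence singular. We are left with the standard
$\Delta(54)$ invariants (compare Ref.~\cite{ma}),
\begin{equation}
M_E=\begin{pmatrix}g_1\phi_1&g_2\phi_3&g_2\phi_2\\
g_2\phi_3&g_1\phi_2&g_2\phi_1\\ g_2\phi_2&g_2\phi_1&g_1\phi_3
\end{pmatrix},\qquad
\begin{aligned}(M_\nu)_{ii}&=f_1\phi_i^2+f_2\phi_j\phi_k,\\
(M_\nu)_{jk}&=f_3\phi_i^2+f_4\phi_j\phi_k,\end{aligned}\tag{2.15}
\end{equation}
where $i,j,k$ are distinct.

The minors of this $M_E$ are $g_1^2\phi_j\phi_k-g_2^2\phi_i^2$ and
$g_1g_2\phi_i^2-g_2^2\phi_j\phi_k$, up to sign. Rank one requires $g_2=0$
or $g_2^3=g_1^3$, and these cases are equivalent. Indeed, $M_E$ is the
Hessian of $\frac16g_1\sum\phi_i^3+g_2\phi_1\phi_2\phi_3$. The basis change
${\rm diag}(1,1,\omega)$ multiplies $g_2$ by $\omega$, and the Fourier
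matrix $\omega^{jk}/\sqrt3$ turns $g_2=g_1$ into $g_2=0$. Both matrices
normalize $\Delta(54)$, so they preserve the form (2.15).

We may thus assume $g_2/g_1\to0$. The cubic $D$ then degenerates to a
triangle and its $j$-invariant diverges. This rules out $j=1728$, so
$\Gamma'=\Gamma$.

As before, $\phi$ approaches the first axis, $l_\tau=l_1$, and the lower
block of $M_E$ tends to rank one. The block is now symmetric, so its limit
is proportional to $nn^T$ for a unit vector $n=(n_2,n_3)$, which we write
as in (2.7). Hence $l_\mu=l_\parallel$ and $\phi_2:\phi_3\to n_2^2:n_3^2$.
Eq.~(2.15) also gives
\begin{equation}
\begin{aligned}
\phi_i(M_\nu)_{ii}-\phi_j(M_\nu)_{jj}&=f_1(\phi_i^3-\phi_j^3),\\
\phi_i(M_\nu)_{jk}-\phi_j(M_\nu)_{ik}&=f_3(\phi_i^3-\phi_j^3).
\end{aligned}\tag{2.16}
\end{equation}
Set $\phi_1=1$. For $(i,j)=(1,2)$, these identities show that $f_1$ and
$f_3$ stay bounded. For $(i,j)=(2,3)$, divide them by
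$\max(|\phi_2|,|\phi_3|)$ and take the limit. The result is
$n_2^2M_{22}=n_3^2M_{33}$ and $n_2^2M_{13}=n_3^2M_{12}$. This is (2.9), and
(2.10) follows. The fit in the next section shows that $\Delta(54)$ is
indeed viable, and with it its subgroup $\Delta(27)$.

\section{Neutrino Phenomenology}

Both models lead to the matrix (2.10). By (b),
$M_{\parallel\parallel}\ne0$, so $\beta>0$. Also $M_{0\perp}\neq0$, since
$q=0$ or $z=0$ would decouple one flavour. We can therefore form the
rephasing invariants
\begin{equation}
K=\left|\frac{M_{\parallel\perp}}{M_{\parallel\parallel}}\right|,\qquad
J=\frac{M_{0\parallel}M_{\parallel\perp}}
{M_{0\perp}M_{\parallel\parallel}}.\tag{3.1}
\end{equation}
Put $t=\tan\beta$. Then $K=\cot2\beta=(t^{-1}-t)/2$, and (2.8) gives
\begin{equation}
M_{0\parallel}-tM_{0\perp}=q\cos\beta\,e^{i\psi},\qquad
M_{0\parallel}+t^{-1}M_{0\perp}=q\sin\beta\,e^{-i\psi}.\tag{3.2}
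\end{equation}
Comparing moduli, we find $|J+K/t|=t\,|J-Kt|$. Squaring and dividing by
$1-t^2=2Kt$ gives $|J|^2+2(1+2K^2)\,{\rm Re}\,J+K^2(3+4K^2)=0$. This also
holds at $K=0$, where $J=0$. We obtain the sum rule
\begin{equation}
\bigl|\,J+1+2K^2\,\bigr|^2=1+K^2.\tag{3.3}
\end{equation}
It holds for arbitrary complex couplings and any vacuum. For $\Delta(54)$,
and for the first $S_3$ assignment in (2.12),
\begin{equation}
K=\left|\frac{M_{e\mu}}{M_{\mu\mu}}\right|,\qquad
J=\frac{M_{e\mu}M_{\mu\tau}}{M_{e\tau}M_{\mu\mu}}.\tag{3.4}
\end{equation}

The sum rule is also sufficient. Given $M$ obeying (3.3), rephase it so
that $M_{\parallel\perp}/M_{\parallel\parallel}\ge0$, and define $\beta$ by
$\cot2\beta=K$. Then (3.2) can be solved for $q$ and $\psi$. (At $K=0$, one
first uses the free phase of $l_\perp$ to make $M_{0\parallel}/M_{0\perp}$
imaginary.) The remaining entries fix $p$, $r$ and $r'$. With the first
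assignment, the $\Delta(54)$ model reproduces this matrix as
$\epsilon\to0$, if
\begin{equation}
\begin{gathered}
\phi=(1,\epsilon n_2^2,\epsilon n_3^2),\qquad
g_2/(g_1\epsilon x)\to1,\\
f_2=r/\epsilon,\quad f_4=q/\epsilon,\quad
f_1=px-r\epsilon x^2,\quad f_3=r'x-q\epsilon x^2.
\end{gathered}\tag{3.5}
\end{equation}

With complex couplings, both models admit every value of $\delta$. For
example, (3.3) is solved by $M_{e\mu}=0$. This requires the three lengths
$m_i|U_{ei}U_{\mu i}|$ to form a triangle. At the best-fit point with
$m_1=10$ meV they are $2.5$--$4.0$, $3.9$--$4.8$ and $5.2$ meV as $\delta$
varies, so the triangle always closes.

\medskip\noindent{\it The lightest mass.}
We now show that, for all values of the three CP phases, the sum rule
implies
\begin{equation}
m_1>3.5\ {\rm meV}\ \ \mbox{at the best fit},\qquad
m_1>1\ {\rm meV}\ \ \mbox{throughout the ranges (1.1)}.\tag{3.6}
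\end{equation}

In all three assignments $\parallel$ is $\mu$ or $\tau$. Call the other of
these flavours $\gamma$. Then $J=R\,M_{\mu\tau}/M_{\parallel\parallel}$,
where $R=M_{e\parallel}/M_{e\gamma}$. In the order $(e,\parallel,\gamma)$,
take the orthonormal vectors
\begin{equation}
\begin{gathered}
u=(s_{13},\,c_{13}\sin\theta,\,c_{13}\cos\theta),\qquad
u'=(c_{13},\,-s_{13}\sin\theta,\,-s_{13}\cos\theta),\\
u''=(0,\,\cos\theta,\,-\sin\theta),
\end{gathered}\tag{3.7}
\end{equation}
where $\theta$ is $\theta_{23}$ or $90^\circ-\theta_{23}$. Put
$\alpha_1=u'^TMu'$, $\alpha_2=u'^TMu''$ and $\alpha_3=u''^TMu''$. The two
lighter states are mixed in this plane by $\theta_{12}$, so
\begin{equation}
\begin{aligned}
|\alpha_1|^2+|\alpha_2|^2&=m_1^2+s_{12}^2\Delta m^2_{21}, &
|\alpha_1|&\le c_{12}^2m_1+s_{12}^2m_2,\\
|\alpha_2|^2+|\alpha_3|^2&=m_1^2+c_{12}^2\Delta m^2_{21}, &
|\alpha_2|&\le s_{12}c_{12}(m_1+m_2).
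\end{aligned}\tag{3.8}
\end{equation}
In these variables
\begin{equation}
\begin{aligned}
R&=\frac{\sin\theta+Z\cos\theta}{\cos\theta-Z\sin\theta}, &
Z&=\frac{\alpha_2}{s_{13}(m_3-\alpha_1)},\\
\frac{M_{\parallel\parallel}}{M_{\mu\tau}}&=(1+\xi)\tan\theta, &
\xi&=\frac{\alpha_3\cos\theta-\alpha_2s_{13}\sin\theta}
{M_{\mu\tau}\sin\theta}.
\end{aligned}\tag{3.9}
\end{equation}
For $|\xi|\le3/4$, the sum rule gives
\begin{equation}
{\rm Re}\,R\le\tan\theta\left[\sqrt{1+K^2}\,|1+\xi|
-(1+2K^2)(1+{\rm Re}\,\xi)\right]\le\tfrac12|\xi|^2\tan\theta.\tag{3.10}
\end{equation}
The second step uses $2\sqrt{1+K^2}\,|1+\xi|\le1+K^2+|1+\xi|^2$. By (3.8)
and the Schwarz inequality,
\begin{equation}
\tfrac12|\xi|^2\tan\theta\le
\frac{(1-u_\parallel^2)(m_1^2+c_{12}^2\Delta m^2_{21})}
{|M_{\mu\tau}|^2\sin2\theta}.\tag{3.11}
\end{equation}

Suppose that the first bound in (3.6) fails. The numerator of (3.11) is
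then below $34.1$ meV$^2$, and (2.6) gives $|M_{\mu\tau}|>19.7$ meV. If the
second bound fails, these numbers are $32.9$ meV$^2$ and $19.4$ meV. In
both cases (3.11) is below $0.09$. Hence $|\xi|<3/4$ and
${\rm Re}\,R<0.09$.

Write $|Z|=\tan\eta$. If $\eta<90^\circ-\theta$, then $R$ lies on the
circle whose diameter joins the real points $\tan(\theta\pm\eta)$. It
follows that $\tan(\theta-\eta)<0.09$. In every case, therefore,
\begin{equation}
\eta>\min(\theta_{23},\,90^\circ-\theta_{23})-5.15^\circ.\tag{3.12}
\end{equation}
This means $|Z|>0.80$ at the best fit and $|Z|>0.70$ throughout (1.1). On
the other hand, the first equality in (3.8) gives
\begin{equation}
|Z|^2\le\frac{m_1^2+s_{12}^2\Delta m^2_{21}}
{s_{13}^2(\Delta m^2_{31}-s_{12}^2\Delta m^2_{21})},\tag{3.13}
\end{equation}
so $|Z|<0.792$ at the best fit for $m_1\le3.5$ meV. The two inequalities in
(3.8) give $|Z|<0.691$ throughout (1.1) for $m_1\le1$ meV. These
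contradictions prove (3.6).

\medskip\noindent{\it The eight-parameter solution.}
The largest group allowed for two doublets in the non-abelian case,
$S_3\times Z_2$, is realized when the couplings in (2.5) are real. It
contains the product of CP and the $2\leftrightarrow3$ exchange. This
reflection is of the type introduced in Ref.~\cite{reflection}, except that
the labels 2 and 3 do not denote the muon and the tau.

The vacuum preserves this reflection when $\beta=\pi/4$, for any $\psi$.
Eight real parameters remain: $a,b,c,p,q,r,r'$ and $\psi$. Now
$w=z'=\cos\psi/\sqrt2$ and $z=i\sin\psi/\sqrt2$. After factors of $i$ are
absorbed in the third basis vectors, (2.10) and (2.11) are real, with
\begin{equation}
M=\frac12\begin{pmatrix}p&\sqrt2q\cos\psi&\sqrt2q\sin\psi\\
\sqrt2q\cos\psi&r'+r&0\\ \sqrt2q\sin\psi&0&r'-r\end{pmatrix}.\tag{3.14}
\end{equation}
Thus $\delta=0$ or $180^\circ$, and the Majorana phases conserve CP. Fact
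(b) removes the third assignment in (2.12), so either $M_{e\mu}=0$ or
$M_{e\tau}=0$. Such one-zero textures have been studied as hypotheses
\cite{zero}. Here the zero and the reality of $M$ both follow from the
symmetry.

Let $\lambda_i=\pm m_i$ be the eigenvalues of (3.14). Put
$d=\lambda_2-\lambda_1$ and
$\bar\lambda=c_{12}^2\lambda_1+s_{12}^2\lambda_2$. In the standard
parametrization of $U$, the zero reads $\lambda_3-\bar\lambda=hd$, where
\begin{equation}
h=\frac{s_{12}c_{12}\cos\delta}{s_{13}}\times
\begin{cases}-\cot\theta_{23}&(M_{e\mu}=0),\\
\phantom{-}\tan\theta_{23}&(M_{e\tau}=0).\end{cases}\tag{3.15}
\end{equation}
Then $\lambda_3-\lambda_1=(h+s_{12}^2)d$ and
$\lambda_3+\lambda_1=\Delta m^2_{21}/d+(h-c_{12}^2)d$. Multiplying these
equations determines $d^2$, and with it all the masses:
\begin{equation}
\begin{gathered}
d^2=\frac{1}{h-c_{12}^2}\left(\frac{\Delta m^2_{31}}{h+s_{12}^2}
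-\Delta m^2_{21}\right),\qquad
\lambda_{1,2}=\frac12\left(\frac{\Delta m^2_{21}}{d}\mp d\right),\\
\langle m_{ee}\rangle=|\bar\lambda+s_{13}^2hd|.
\end{gathered}\tag{3.16}
\end{equation}
The best-fit values (1.1) give four solutions, with masses in meV:
\begin{center}
\begin{tabular}{c|c|ccccc}
\hline
zero&$\delta$&$m_1$&$m_2$&$m_3$&$\Sigma m_i$&$\langle m_{ee}\rangle$\\
\hline
$M_{e\mu}$&$180^\circ$&5.69&10.34&50.46&66.5&0.33\\
$M_{e\tau}$&$180^\circ$&6.15&10.60&50.52&67.3&2.17\\
$M_{e\mu}$&$0$&5.39&10.17&50.43&66.0&1.77\\
$M_{e\tau}$&$0$&6.67&10.91&50.58&68.2&0.17\\
\hline
\end{tabular}
\end{center}
The first two agree with the measured $\delta$ within $1\sigma$. All four
satisfy $m_1<23$ meV. They lie slightly above the limit
$\Sigma m_i<64$ meV that Ref.~\cite{desi} obtains when the oscillation
constraints are not imposed.

The first solution is, in the basis $(e,\mu,\tau)$,
\begin{equation}
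M=\begin{pmatrix}0.328&0&10.524\\ 0&27.616&21.949\\
10.524&21.949&27.165\end{pmatrix}{\rm meV}.\tag{3.17}
\end{equation}
It corresponds to
\begin{equation}
\begin{gathered}
(p,q,r,r')=(54.33,\ 34.42,\ 27.29,\ 27.94)\ {\rm meV},\qquad
\psi=25.6^\circ,\\
(a,b,c)=(m_\tau,\ m_\mu,\ \sqrt2\,m_e/\cos\psi).
\end{gathered}\tag{3.18}
\end{equation}
At the physical charged lepton masses, the rotation that diagonalizes
(2.11) has angles of at most about $m_e/m_\tau=3\times10^{-4}$. The fit is
therefore not an artefact of the hierarchical limit.

For $\Delta(54)$, insert the same numbers in (3.5), with $g_1=m_\tau$,
$g_2=(m_\mu-m_e)/2$ and $\epsilon=(m_\mu+m_e)/m_\tau$. The couplings are
real, the vacuum preserves the reflection, and there are again eight
parameters. The lower block of $M_E$ has singular values exactly $m_\mu$
and $m_e$, along $l_\parallel$ and $l_\perp$. The neglected terms change
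$M$ by less than $0.05$ meV and rotate the charged leptons by less than
$2\times10^{-3}$. They shift $m_e$ by less than one percent, which is
absorbed in $g_2$.

\section{Summary}

The zeros of $\det M_E$ determine the possible non-abelian lepton
symmetries without any scan over groups. For two Higgs doublets the only
one is $S_3$, and this statement is exact. For three doublets with all
fields in irreducible triplets, the viable groups are $\Delta(27)$ and
$\Delta(54)$. The $S_3$ and $\Delta(54)$ models keep the
$2\leftrightarrow3$ reflection as an exact symmetry of the lepton
couplings, and both reproduce the measured masses and mixing angles. Their
constraint on the neutrino masses and mixing is precisely the sum rule
(3.3), which excludes $m_1=0$.

With CP and a reflection-symmetric vacuum, the eight well-measured
observables fix the remaining four up to a discrete choice. At the best-fit
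point, $m_1$ lies between 5.3 and 6.7 meV and $\langle m_{ee}\rangle$ is
below 2.2 meV. This version would be ruled out by CP violation in
oscillations, or by a neutrinoless double beta decay signal at the 10 meV
level.

The analysis is at tree level. The three-doublet classification, the
exclusion of the twisted $S_3$ model and the sum rule are proved in the
hierarchical limit, for normal ordering with $m_1\le23$ meV. The charged
lepton hierarchy is fitted rather than explained. Three doublets with
reducible representations, and the extension of the symmetry to quarks,
remain to be studied.

\end{document}
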